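\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eteq}{\trianglelefteq}
\newcommand{\dimH}{\dim_{\mathbf H}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}
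\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The variational principle for a general flow]{A Short Proof of the Variational Principle for a General Diagonal Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solan computed the Hausdorff dimension, in the expansion semi-metric, of the set of lattices whose trajectories under a diagonal flow follow a given family of templates. We give a short proof of this formula. The upper bound is a volume count. The lower bound iterates a single perturbation lemma, which rests on mixing, and a maximum principle keeps its errors bounded.
\end{abstract}
\maketitle

\section{Introduction}
Let a one-parameter diagonal group $g_t\subset\SL_n(\RR)$ act on the space $X_n$ of lattices of covolume one in $\RR^n$. Parametric geometry of numbers asks in which ways a trajectory can travel through the cusp, and how many trajectories travel in a given way. The answers are phrased in terms of piecewise linear models called templates, and they were found in stages.

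\begin{center}\small
\begin{tabular}{||c c c c||}
\hline
Paper & weights of the flow & result & method\\
\hline\hline
\cite{SS}, \cite{R} & two values, one of them simple & which templates occur & explicit bases\\
\hline
\cite{DFSU} & two values & Hausdorff and packing dimension & game\\
\hline
\cite{S} & arbitrary & Hausdorff dimension for $d_\varphi$ & game\\
\hline
\end{tabular}
\end{center}

\medskip
We reprove the last result, the main theorem of Solan \cite{S}, for all weights, all base lattices, and all families of templates closed under equivalence. The proof in \cite{S} uses the dimension game of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. Its lower bound needs three kinds of moves, a potential function that controls unwanted short sublattices, and a running correction of the template. Our proof uses none of these. Apart from the basic properties of the Harder--Narasimhan filtration, the only theorem it quotes is that diagonal flows on $X_d$ are mixing.

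\subsection{Structure of the Paper}
Section \ref{sec:prelim} contains the definitions and the statement, Theorem \ref{thm:main}. Section \ref{sec:dim} expresses the dimension through Bowen balls. In Section \ref{sec:approx} we replace a template by one whose vertices are far apart. Sections \ref{sec:geom} and \ref{sec:flags} contain the geometric lemmas. We construct trajectories in Section \ref{sec:lower}, cover them in Section \ref{sec:upper}, and conclude in Section \ref{sec:end}.

\subsubsection{What makes the proof short}
\begin{enumerate}[label=(\alph*)]
\item We carry a \emph{full} rational flag along the trajectory. Once its covolumes are close to the template, there is no room for unexpected short sublattices.
\item Every step is of the same kind. By mixing, it moves each graded piece of the lattice on which the flow is not scalar close to $\ZZ^d$. There the flag can be chosen afresh, in whatever direction the template needs next.
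\item Errors are never corrected. A new member of the flag inherits a weighted average of the errors of two others, up to a constant. Since $l(n-l)$ is strictly concave, errors of size $O(l(n-l))$ stay of that size.
\end{enumerate}

\subsubsection{Sources of ideas}
From \cite{S} we take the definitions, the plan of perturbing a lattice step by step, the special role of scalar blocks, and the idea of separating vertices by a concave shift with generic constants. Following a template with a whole basis goes back to Roy \cite{R}. The use of mixing and thickening to build Cantor sets of trajectories is that of Kleinbock and Margulis \cite{KM}. Counting Bowen balls along itineraries in the cusp appears in Einsiedler--Kadyrov \cite{EK} and, for general diagonal flows, in Mor \cite{Mor}. Lemma \ref{lem:turn} is a form of the classical closure relation between Schubert cells. We prove it by the usual transposition argument, see \cite[\S10.5]{F} and the elementary flips of \cite{S}.

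\section{Preliminaries}\label{sec:prelim}
\subsection{The Flow and Its Subgroups}
Fix weights $\eta_1\le\dots\le\eta_n$ with sum zero, and put $g_t=\exp(t\diag(\eta_1,\dots,\eta_n))$. We assume that the weights are not all zero, as otherwise the group $H$ below is a point. Let
\[
H=\{h: g_{-t}hg_t\xrightarrow{t\to\infty}\Id\},\qquad H^-=\{h: g_{t}hg_{-t}\xrightarrow{t\to\infty}\Id\},
\]
and let $H^0$ be the centralizer of the flow in $\GL_n(\RR)$. With $d_H$ the standard right-invariant metric on $H$, the \emph{expansion semi-metric} is
\[
d_\varphi(h_1,h_2)=\exp\bigl(-\min\{t: d_H(g_th_1g_{-t},g_th_2g_{-t})\ge1\}\bigr).
\]
The dimension $\dimH(Y;d_\varphi)$ is the infimum of those $\gamma>0$ for which $Y\subseteq H$ has countable covers by $d_\varphi$-balls of radii $r_i$ with $\sum r_i^\gamma$ arbitrarily small.

\subsection{The Harder--Narasimhan Filtration}
A subspace $V$ is \emph{rational} for a lattice $x$ if it is spanned by $x\cap V$. Its \emph{height} $\hgt(x,V)$ is the logarithm of the covolume of $x\cap V$ in $V$, with $\hgt(x,0)=0$. A \emph{height sequence} is a sequence $a=(a_l)_{l=0}^n$ with $a_0=a_n=0$ and
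\[
\partial^2a_l:=a_{l-1}-2a_l+a_{l+1}\ge0\qquad(0<l<n).
\]
For $x\in X_n$, let $a(x)$ be the largest convex sequence with $a_{\dim V}(x)\le\hgt(x,V)$ for all rational $V$. We use the following standard facts \cite{St,G}. Rational subspaces satisfy
\begin{equation}\label{eq:submod}
\hgt(x,V\cap W)+\hgt(x,V+W)\le\hgt(x,V)+\hgt(x,W).
\end{equation}
If $\partial^2a_l(x)>0$, there is a unique rational subspace $V_l(x)$ of dimension $l$ and height $a_l(x)$. These subspaces form a flag, the \emph{Harder--Narasimhan filtration}.

\subsection{Direction Filtrations}
Let $\cI_l$ be the set of submultisets of size $l$ of the weights, and let $\eta_E$ be the sum of the elements of $E\in\cI_l$. Write $E\eteq E'$ if $E'$ arises from $E$ by increasing elements, that is, if for every real $x$ it has at least as many elements above $x$. A $g_t$-invariant subspace has \emph{type} $E$ if its weights are $E$. Such subspaces form a compact set $\Gr_E$ in the Grassmannian. We denote its $\varepsilon$-neighborhood, in the standard metric, by $U_\varepsilon(\Gr_E)$. Throughout, $\varepsilon$ is an arbitrary fixed positive number smaller than half the distance between any two distinct sets $\Gr_E$ in the same Grassmannian.

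A \emph{direction filtration} is an increasing family $E_\bullet=(E_l)_{l\in L}$ with $E_l\in\cI_l$ and $\{0,n\}\subseteq L\subseteq\{0,\dots,n\}$. The elements of $L$ are its \emph{ranks}, and a pair $(l_0,l_1)$ of consecutive ranks is a \emph{block}. Put
\[
\delta(E_\bullet)=\sum_{\text{blocks }(l_0,l_1)}\ \sum_{\eta\in E_{l_1},\ \eta'\in E_{l_1}\setminus E_{l_0}}(\eta-\eta')^+,
\qquad D=\sum_{i,j}(\eta_i-\eta_j)^+ .
\]
So $\delta$ is the sum of $(\eta-\eta')^+$ over the pairs in which $\eta$ enters the filtration no later than $\eta'$. Hence $0\le\delta\le D$, and deleting members of a filtration does not decrease $\delta$.

\subsection{Templates}
\begin{de}[$g$-template]
A \emph{template} $f$ consists of a continuous map $t\mapsto f_H(t)=(f_{H,l}(t))_l$ from $[0,\infty)$ to height sequences and, for $0<l<n$, a right-continuous piecewise constant map $f_{E,l}$ from $U_l(f):=\{t:\partial^2f_{H,l}(t)>0\}$ to $\cI_l$, subject to the following conditions.
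\begin{enumerate}
\item The components of $U_l(f)$, called \emph{nontriviality intervals} of rank $l$, form a locally finite family. On each of them $f_{E,l}$ is nondecreasing for $\eteq$.
\item For each $t$, the multisets $f_{E,l}(t)$ with $t\in U_l(f)$, together with the empty and the full multiset, form a direction filtration $f_E(t)$. Its set of ranks is denoted $L_f(t)$.
\item For $t\in U_l(f)$, the right derivative of $f_{H,l}$ at $t$ is $\eta_{f_{E,l}(t)}$.
\end{enumerate}
The \emph{vertices} of $f$ are the endpoints of the nontriviality intervals and the jumps of the maps $f_{E,l}$.
\end{de}

This is the definition of \cite[\S2.6]{S} written without categories. A null arrow there marks a time at which $\partial^2f_{H,l}$ vanishes, and a transition arrow marks a jump of $f_{E,l}$. Only $t\ge0$ is relevant, since for $h\in H$ the lattices $g_th\Lambda$ and $g_t\Lambda$ stay at bounded distance as $t\to-\infty$.

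\begin{de}[Equivalence and matching]\label{de:match}
Call $[t',t'']$ a \emph{$(C,l,E)$-interval} of $f$ if $\partial^2f_{H,l}\ge C$ and $f_{E,l}=E$ on it.

Templates $f,f'$ are \emph{equivalent}, $f\sim f'$, if for some $C$ we have $|\partial^2f_{H,l}-\partial^2f'_{H,l}|<C$ for all $l$, and every $(C,l,E)$-interval $[t',t'']$ of either template has the property that the $l$-th direction of the other is $E$ on $[t'+C,t''-C]$.

A lattice $x\in X_n$ \emph{$C$-matches} $f$ if $|a_l(g_tx)-f_{H,l}(t)|<C$ for all $l$ and $t\ge0$, and for every $(C,l,E)$-interval $[t',t'']$ of $f$ we have $V_l(g_tx)\in U_\varepsilon(\Gr_E)$ for $t\in[t'+C,t''-C]$. It \emph{matches} $f$ if it $C$-matches $f$ for some $C$.
\end{de}

\subsection{Results}
For a template $f$, a set of templates $\cF$, and $\Lambda\in X_n$, put
\begin{gather*}
\Delta_0(f)=\liminf_{t\to\infty}\frac1t\int_0^t\delta(f_E(s))\,ds,\qquad \Delta(f)=\sup_{f'\sim f}\Delta_0(f'),\\
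Y_{\Lambda,\cF}=\{h\in H: h\Lambda\text{ matches some }f\in\cF\}.
\end{gather*}

\begin{thm}[Solan {\cite[\S2.7]{S}}]\label{thm:main}
If $\cF$ is a nonempty set of templates closed under equivalence, then for every $\Lambda\in X_n$ the set $Y_{\Lambda,\cF}$ is nonempty and
\[
\dimH(Y_{\Lambda,\cF};d_\varphi)=\sup_{f\in\cF}\Delta(f)=\sup_{f\in\cF}\Delta_0(f).
\]
\end{thm}

No measurability of $\cF$ is assumed. In \cite{S} the set $Y_{\Lambda,\cF}$ is written as $\{h:f^{h\Lambda}\in\cF\}$, where $f^x$ is any template matched by $x$. This is the same set, by Observation \ref{obs:unique}. It is also shown in \cite{S} that every lattice matches some template. We neither use nor reprove this.

\subsection{Notations}
Constants implicit in $O(\cdot)$, $\ll$ and $\gg$ depend only on the weights, unless a subscript says otherwise. Two facts will be used often: $f_H$ is $O(1)$-Lipschitz, and $f_{E,l}$ has $O(1)$ jumps in each nontriviality interval.

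\begin{obs}\label{obs:unique}
If $x$ $C$-matches both $f$ and $f'$, then $f\sim f'$. Indeed, $|\partial^2f_{H,l}-\partial^2f'_{H,l}|<8C$. So on a $(9C,l,E)$-interval $[t',t'']$ of $f$ we have $\partial^2f'_{H,l}\ge C$, and $f'_{E,l}$ is monotone with $O(1)$ jumps. The neighborhoods $U_\varepsilon$ are disjoint, so $f'_{E,l}=E$ on every subinterval of length $3C$ that contains no jump. If $[t',t'']$ is long enough, such subintervals occur within $O(C)$ of both ends, and $f'_{E,l}=E$ between them by monotonicity.
\end{obs}

\section{Further Research}
Most lemmas below concern mixing, flag varieties, and the Bruhat order, and $l(n-l)$ is proportional to the value of the $l$-th fundamental weight on the sum of the positive coroots. This suggests trying the argument for other arithmetic quotients, a problem raised in \cite[\S3]{S}. We have not done so. Nor do we address the conjecture made there about the dimension in the metric $d_H$.

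\section{Hausdorff Dimension and Bowen Balls}\label{sec:dim}
For an invertible matrix $b$ put
\[
|b|=\log\bigl(1+\max(\|b-\Id\|,\|b^{-1}-\Id\|)\bigr),
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Then $|b^{-1}|=|b|$ and $|bb'|\le|b|+|b'|$, and $b$ changes heights by at most $n|b|$. Conjugation by $g_t$ multiplies the entry $(i,j)$ by $e^{t(\eta_i-\eta_j)}$. Hence there is $\alpha>0$ such that
\begin{equation}\label{eq:contract}
|g_{-t}ug_t|\le\min(1,2e^{-\alpha t})\,|u|\qquad(u\in H,\ |u|\le1,\ t\ge0).
\end{equation}
The sets
\[
B_t=\{u\in H:|g_tug_{-t}|\le1\}
\]
are symmetric and decrease with $t$. The semi-metric $d_\varphi$ is right-invariant, conjugation by $g_t$ multiplies it by $e^t$, and its unit ball is a bounded neighborhood of $\Id$. So the $d_\varphi$-ball of radius $e^{-t}$ about $h$ lies between $B_{t+O(1)}h$ and $B_{t-O(1)}h$. We may therefore compute $\dimH(\,\cdot\,;d_\varphi)$ with the \emph{Bowen balls} $B_th$, regarded as having radius $e^{-t}$.

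\section{Approximation of Templates}\label{sec:approx}
\begin{de}[Sparse templates]
A template $f$ is \emph{$T$-sparse} if $f_H(0)=0$, any two distinct points among $0$ and the vertices are at distance at least $T$, and at each positive vertex the filtrations $E^-_\bullet$ and $E^+_\bullet$ just before and just after it satisfy one of the following:
\begin{enumerate}[label=(\roman*)]
\item one is obtained from the other by deleting members;
\item they have the same ranks, and $E_l^-\eteq E_l^+$ for each rank $l$.
\end{enumerate}
\end{de}

\begin{lem}\label{lem:sparse}
Let $f$ be a template and $T\ge1$. There are a $T$-sparse template $f'\sim f$ and a set $Z\supseteq[0,T]$ of upper density at most $1/T$ with the following property. If $t\notin Z$ and $t\in U_l(f')$, then $[t-T,t+T]$ is a $(T,l,f'_{E,l}(t))$-interval of $f$. In particular, $\Delta_0(f')\ge\Delta_0(f)-D/T$.
\end{lem}

\begin{proof}
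Put $\tau=NT$, where $N\ge1$ depends only on the weights and is chosen in Step 3. Call the intervals $I_k=[k\tau,(k+1)\tau]$ \emph{cells}. Let $R$ be large in terms of $\tau$ and $f_H(0)$.

\textbf{Step 1: rounding and shifting.}
For a nontriviality interval $J$ of $f$ of rank $l$, let $J^\circ$ be the union of the cells contained in $J$. Let $\psi_J$ be the continuous function on $J^\circ$ that agrees with $f_{H,l}$ at the left endpoint and has slope $\eta_{f_{E,l}(k\tau)}$ on $I_k$. It has $O(1)$ affine pieces. Its slope differs from that of $f_{H,l}$ in only $O(1)$ cells, so $\psi_J=f_{H,l}+O(\tau)$. Given numbers $\nu_J\in[0,\tau]$, put
\[
P_l(t)=R\,l(n-l)+\begin{cases}\psi_J(t)+\nu_J&\text{if }t\in J^\circ\text{ for some $J$ of rank }l,\\ f_{H,l}(t)&\text{otherwise,}\end{cases}
\]
so that $P_0=P_n=0$. Let $f'_H(t)$ be the largest convex sequence below $P(t)$. Then $f_H\le f'_H\le f_H+O(R)$.

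Suppose $\partial^2f'_{H,l}(t)>0$. Then $f'_{H,l}(t)=P_l(t)$, so
\[
0<\partial^2P_l(t)=\partial^2f_{H,l}(t)-2R+O(\tau),
\]
and thus $\partial^2f_{H,l}(t)\ge R$. For large $R$ this is impossible at $t=0$, so $f'_H(0)=0$. By the Lipschitz property, there is $c_0\gg1$ such that
\begin{equation}\label{eq:deep}
\partial^2f'_{H,l}(t)>0\quad\Longrightarrow\quad\partial^2f_{H,l}\ge R/2\ \text{ on }[t-c_0R,t+c_0R]\cap[0,\infty).
\end{equation}
We take $R$ so large that $c_0R>2\tau$ and $R/2\ge T$.

Let $L_k$ consist of $0$, $n$, and the $l$ with $I_k\subseteq U_l(f)$. For $l\in L_k$ the function $P_l$ is affine on $I_k$. By \eqref{eq:deep}, on $I_k$ the sequence $f'_H$ is the lower convex hull of $(P_l)_{l\in L_k}$ alone. So $f'_H$ is continuous and piecewise linear. For $t\in U_l(f')\cap[k\tau,(k+1)\tau)$ put $f'_{E,l}(t)=f_{E,l}(k\tau)$. These multisets are nested, they give the right slopes, and they are monotone on nontriviality intervals because $U_l(f')\subseteq U_l(f)$. So $f'$ is a template.

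\textbf{Step 2: comparison with $f$.}
Let $C$ be a large multiple of $R$. A $(C,l,E)$-interval $[t',t'']$ of $f$ lies in $U_l(f')$, and $f'_{E,l}=E$ on $[t'+\tau,t'']$. On a $(C,l,E)$-interval $[t',t'']$ of $f'$, the monotone map $f_{E,l}$ equals $E$ at all points of $\tau\ZZ$, hence on $[t'+\tau,t''-\tau]$. So $f'\sim f$.

Let $Z$ consist of $[0,T]$ and the points within $2\tau$ of a jump of some $f_{E,l}$ inside a nontriviality interval of rank $l$ and length at least $c_0R$. Only $O(1+t/R)$ such intervals meet $[0,t]$. So $Z$ has upper density $O(\tau/R)$, which is at most $1/T$ for large $R$. The stated property of $Z$ follows from \eqref{eq:deep}. Outside $Z$ the filtration $f'_E(t)$ is obtained from $f_E(t)$ by deleting members, which gives the bound on $\Delta_0(f')$.

\textbf{Step 3: choice of the $\nu_J$.}
On $I_k$ write $P_l(t)=s^k_lt+\beta^k_l$ for $l\in L_k$. For $l_0<l<l_1$ consider the linear form
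\[
\lambda(a)=(l_1-l)a_{l_0}-(l_1-l_0)a_l+(l-l_0)a_{l_1}
\]
on sequences with $a_0=a_n=0$. Different triples give non-proportional forms, because the same formulas are non-proportional on all sequences and vanish on affine ones. Let $\mathcal C$ be the finite set consisting of the forms $-\lambda/\lambda(s)$, where $s$ has entries among the numbers $\eta_E$ and $\lambda(s)\ne0$, and of their nonzero differences. We will arrange that
\begin{equation}\label{eq:generic}
\dist(\xi(\beta^k),\tau\ZZ)\ge T\quad\text{for all $k$ and all $\xi\in\mathcal C$ involving only indices in $L_k$.}
\end{equation}

This makes $f'$ sparse. Indeed, let $t$ be an endpoint of a nontriviality interval $J'$ of $f'$ of rank $l$. The points $t'\in J'$ close to $t$ lie in one cell $I_k$, and $l$ has fixed neighbors $l_0<l<l_1$ in $L_{f'}(t')$. At these points
\[
\lambda(s^k)t'+\lambda(\beta^k)=(l-l_0)(l_1-l)\,\partial^2f'_{H,l}(t').
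\]
The right side is positive and tends to $0$ as $t'\to t$. So $\lambda(s^k)\ne0$ and $t=-\lambda(\beta^k)/\lambda(s^k)$. The pair $(k,\lambda)$ determines $l$, $t$, and the side of $t$ on which $J'$ lies. Thus different pairs $(J',t)$ in one cell give different forms in $\mathcal C$. By \eqref{eq:generic}, the endpoints in these pairs are at distance at least $T$ from $\tau\ZZ$ and from one another. At each of them one rank appears or disappears and nothing else changes, which is case (i). All other vertices lie in $\tau\ZZ$ and fall under case (ii).

To obtain \eqref{eq:generic}, list the $J$ with $J^\circ\ne\emptyset$ in order of the left endpoints of $J^\circ$, and choose the $\nu_J$ in that order. The condition for $(k,\xi)$ involves the intervals that contain $I_k$ and whose ranks occur in $\xi$. Assign it to the last of them, say $J$. Each of the others starts no later and contains $I_k$, so it contains the first cell of $J^\circ$. Fewer than $n$ intervals contain that cell, and their functions $\psi$ have $O(1)$ affine pieces each. So however long $J$ is, the conditions assigned to it amount to $O(1)$ inequalities
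\[
\dist(x\nu_J+y,\tau\ZZ)\ge T,
\]
where $x$ lies in a fixed finite set of nonzero numbers and $y$ is already determined. Each excludes a subset of $[0,\tau]$ of measure $O(T)$. For $N$ large, some value of $\nu_J$ remains.
\end{proof}

\section{Results on Lattices and on the Grassmannian}\label{sec:geom}
\subsection{Recognizing the Harder--Narasimhan Filtration}
\begin{lem}\label{lem:HN}
Let $x\in X_n$.
\begin{enumerate}
\item If $b\in\SL_n(\RR)$ and $\partial^2a_l(x)>6n|b|$, then $V_l(bx)=bV_l(x)$.
\item Let $V_\bullet$ be a full rational flag and $a$ a height sequence with $|\hgt(x,V_l)-a_l|\le K$ for all $l$. Then $|a_l(x)-a_l|\le2nK$ for all $l$, and $V_l(x)=V_l$ whenever $\partial^2a_l>12nK$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\partial^2a_l(x)>0$, and let $W\ne V_l(x)$ be rational of dimension $l$. By \eqref{eq:submod} and convexity, $\hgt(x,W)+a_l(x)\ge a_{l-1}(x)+a_{l+1}(x)$. That is,
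\begin{equation}\label{eq:gap}
\hgt(x,W)\ge a_l(x)+\partial^2a_l(x).
\end{equation}

(1) The sequences $a(x)$ and $a(bx)$ differ by at most $n|b|$. So $\partial^2a_l(bx)>2n|b|$, while $\hgt(bx,bV_l(x))\le a_l(bx)+2n|b|$. Apply \eqref{eq:gap} to $bx$.

(2) Let $W$ be rational of dimension $k$, and let $I$ be the set of the $k$ indices $i$ with $W\cap V_i\ne W\cap V_{i-1}$. Apply \eqref{eq:submod} to $W\cap V_i$ and $V_{i-1}$ and sum over $I$:
\[
\hgt(x,W)\ge\sum_{i\in I}\bigl(\hgt(x,V_i)-\hgt(x,V_{i-1})\bigr)\ge\sum_{i\in I}(a_i-a_{i-1})-2nK\ge a_k-2nK .
\]
Hence $a_l-2nK\le a_l(x)\le a_l+K$. If $\partial^2a_l>12nK$, then $\partial^2a_l(x)>4nK$, while $\hgt(x,V_l)\le a_l(x)+3nK$. Apply \eqref{eq:gap}.
\end{proof}

\subsection{Distance to the Invariant Subspaces}
Let $V$ be an $l$-dimensional subspace with Pl\"ucker vector $w\in\bigwedge^l\RR^n$, and let $E\in\cI_l$. Let $w_E$ be the part of $w$ formed by the coordinates $w_I$ for which the multiset $\{\eta_i:i\in I\}$ is $E$. Put
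\[
\theta_E(V)=\|w-w_E\|/\|w_E\|\in[0,\infty].
\]
This function is continuous. It vanishes exactly on $\Gr_E$, since $V$ is invariant if and only if $w$ is an eigenvector of the flow. By compactness, the sets $\{\theta_E\le\kappa\}$ form a neighborhood basis of $\Gr_E$, and for every $\kappa>0$ there is $r>0$ such that
\begin{equation}\label{eq:perturb}
\theta_E(V)\le r,\quad|b|\le2r\quad\Longrightarrow\quad\theta_E(bV)\le\kappa .
\end{equation}

\begin{lem}\label{lem:theta}
Let $0<\kappa\le1$.
\begin{enumerate}
\item Suppose $t>0$ and $\theta_E(V),\theta_E(g_tV)\le\kappa$. Then $\theta_E(g_sV)\le\kappa$ for $0\le s\le t$, and $\frac12e^{t\eta_E}\le\|g_tw\|/\|w\|\le2e^{t\eta_E}$.
\item There is $s_0=s_0(\kappa,\varepsilon)$ such that $\theta_E(V)\le\kappa$ whenever $g_sV\in U_\varepsilon(\Gr_E)$ for all $|s|\le s_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $(g_sw)_E=e^{s\eta_E}w_E$. So $\theta_E(g_sV)^2$ is a nonnegative combination of exponentials in $s$, and it is convex. At both ends of $[0,t]$ the $E$-part carries at least half of the norm.

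(2) Otherwise, compactness gives $V$ with $\theta_E(V)\ge\kappa$ whose whole orbit lies in the closure of $U_\varepsilon(\Gr_E)$. As $s\to\pm\infty$, the space $g_sV$ converges to an invariant subspace, whose Pl\"ucker vector is the component of $w$ of highest, respectively lowest, weight. By the choice of $\varepsilon$ both limits have type $E$. So both extreme weights are $\eta_E$, and $w$ is an eigenvector. Thus $V\in\Gr_E$, a contradiction.
\end{proof}

\subsection{Changing Directions}
A \emph{word} is an ordering $\omega=(\omega_1,\dots,\omega_n)$ of the weights. Write $\omega_{\le l}$ for the multiset of its first $l$ letters, and $N_\omega(l,x)=\#\{i\le l:\omega_i>x\}$. We say that $\omega$ \emph{refines} $E_\bullet$ if $\omega_{\le l}=E_l$ for all ranks $l$. We write $\omega\eteq\omega'$ if $\omega_{\le l}\eteq\omega'_{\le l}$ for all $l$, that is, if $N_\omega\le N_{\omega'}$. For a full flag $V_\bullet$ put $\theta_\omega(V_\bullet)=\max_l\theta_{\omega_{\le l}}(V_l)$. The flags with $\theta_\omega=0$ are the \emph{invariant flags of type $\omega$}.

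\begin{obs}\label{obs:words}
At each positive vertex of a sparse template there are words $\omega\eteq\omega'$ that refine $E^-_\bullet$ and $E^+_\bullet$ respectively. In case (i) let $\omega=\omega'$ refine the finer filtration. In case (ii) let $\omega$ be nondecreasing on each block, and let $\omega'$ be any refinement of $E^+_\bullet$. For $l$ in a block $(l_0,l_1)$,
\[
N_\omega(l,x)=\max\{N_\omega(l_0,x),\,N_\omega(l_1,x)-(l_1-l)\},
\]
and both terms are at most $N_{\omega'}(l,x)$.
\end{obs}

\begin{lem}\label{lem:turn}
For every $r>0$ there are $\kappa>0$ and a finite set $\Sigma\subset H^-$ with the following property. If $\omega\eteq\omega'$ and $\theta_\omega(V_\bullet)\le\kappa$, then $vsV_\bullet$ is an invariant flag of type $\omega'$ for some $v\in\Sigma$ and some matrix $s$ with $|s|<r$.
\end{lem}
\begin{proof}
We first show that an invariant flag $V_\bullet$ of type $\omega$ lies in the closure of $H^-V'_\bullet$ for some invariant flag $V'_\bullet$ of type $\omega'$. Assume $\omega\ne\omega'$, and let $j$ be the first place where they differ, so that $\omega_j<\omega'_j$. The letter $\omega'_j$ occurs later in $\omega$, so there is a first $k>j$ with $\omega_j<\omega_k\le\omega'_j$. Let $\omega''$ be $\omega$ with these two letters exchanged.

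The exchange raises $N_\omega(l,x)$ by one when $j\le l<k$ and $\omega_j\le x<\omega_k$, and changes no other value. For such $l$ and $x$, none of $\omega_j,\dots,\omega_l$ lies in $(x,\omega'_j]$. Counting only the indices $j\le i\le l$, we get
\[
\#\{\omega_i>x\}=\#\{\omega_i>\omega'_j\}\le\#\{\omega'_i>\omega'_j\}<\#\{\omega'_i>x\}.
\]
Hence $\omega\eteq\omega''\eteq\omega'$.

Let $e_1,\dots,e_n$ be eigenvectors that span $V_\bullet$ in this order. Exchanging $e_j$ and $e_k$ gives an invariant flag $V''_\bullet$ of type $\omega''$. The map that sends $e_k$ to $e_k+\zeta e_j$ and fixes the other $e_i$ lies in $H^-$. It carries $V''_\bullet$ to a flag that tends to $V_\bullet$ as $\zeta\to\infty$. Since orbit closures are $H^-$-invariant, we can iterate, and we reach $\omega'$ after finitely many exchanges.

For $v\in H^-$, the flags $V_\bullet$ such that $vsV_\bullet$ is invariant of type $\omega'$ for some $|s|<r$ form an open set. By the above, these open sets cover the compact set $\{\theta_\omega=0\}$. Finitely many of them cover it, and they also cover $\{\theta_\omega\le\kappa\}$ for small $\kappa$.
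\end{proof}

\section{Perturbation of Flags}\label{sec:flags}
\subsection{The Covering Lemma}
\begin{lem}\label{lem:cover}
There are $\kappa\in(0,1]$ and $C_2\ge1$, depending only on the weights, such that the following holds. Let $E_\bullet$ be a direction filtration, $V_\bullet$ any flag with the same ranks, and $T>0$. Then the set of $u\in B_0$ with
\[
\theta_{E_l}(uV_l)\le\kappa\quad\text{and}\quad\theta_{E_l}(g_TuV_l)\le\kappa\qquad\text{for all ranks }l
\]
is covered by at most $C_2e^{T\delta(E_\bullet)}$ Bowen balls $B_Tu_i$.
\end{lem}
\begin{proof}
Let $\vol$ be the rotation-invariant probability measure on the flags with these ranks. Let $\mathcal X$ be the set of flags $W_\bullet$ with $\theta_{E_l}(W_l),\theta_{E_l}(g_TW_l)\le\kappa'$ for all ranks $l$. We claim that for a small $\kappa'\le1$,
\begin{equation}\label{eq:vol}
\vol(\mathcal X)\ll e^{-T(D-\delta(E_\bullet))}.
\end{equation}

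Each chain of index sets $(I_l)$ with $\#I_l=l$ defines a chart, consisting of the flags whose Pl\"ucker vectors $w_l$ have nonzero coordinates $w_{l,I_l}$. These charts cover the flag variety. An invariant flag of type $E_\bullet$ can only lie in a chart whose chain has weights $E_\bullet$. By compactness, if $\kappa'$ is small, every $W_\bullet\in\mathcal X$ satisfies $|w_{l,I_l}|\gg\|w_l\|$ for some such chain and all $l$. By Lemma \ref{lem:theta}(1), so does $g_TW_\bullet$, with the same chain. Thus both flags lie in a fixed compact part of one chart.

The flags of this chart are the images of the coordinate flag under the matrices $\Id+M$, where $M_{ij}$ may be nonzero only if $i$ enters the chain later than $j$. The flow multiplies $M_{ij}$ by $e^{t(\eta_i-\eta_j)}$. Hence $M_{ij}=O(e^{-T(\eta_i-\eta_j)^+})$ for $W_\bullet\in\mathcal X$, which proves \eqref{eq:vol}.

Choose $r\le1/2$ satisfying \eqref{eq:perturb} for $\kappa'$, and put $\kappa=r$. In the set to be covered, take a maximal family $u_1,\dots,u_q$ with $u_iu_j^{-1}\notin B_T$ for $i\ne j$. The balls $B_Tu_i$ cover the set. The neighborhood
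\[
\mathcal O=\{b\in\GL_n(\RR):|b|\le r,\ |g_Tbg_{-T}|\le r\}
\]
has Lebesgue measure $\gg e^{-TD}$. Its translates $\mathcal Ou_i$ have the same measure and are disjoint. Every $b$ in one of them has $\|b\|=O(1)$ and $bV_\bullet\in\mathcal X$. The map $b\mapsto bV_\bullet$ sends Lebesgue measure on a norm ball to a rotation-invariant measure, hence to a multiple of $\vol$. So $qe^{-TD}\ll\vol(\mathcal X)$, and \eqref{eq:vol} finishes the proof.
\end{proof}

\subsection{Mixing}
We use Moore's theorem \cite{Mo}, see also \cite{HM}: if $g'_t$ is a nontrivial one-parameter diagonal subgroup of $\SL_d(\RR)$ and $\mu$ is the invariant probability measure on $X_d$, then $\mu(\mathcal U\cap g'_{-t}\mathcal V)\to\mu(\mathcal U)\mu(\mathcal V)$ as $t\to\infty$ for all measurable $\mathcal U,\mathcal V$.

\begin{lem}\label{lem:mix}
For every compact $\mathcal K\subset X_d$ and $r>0$ there are $c,T_0>0$ such that the following holds for $x\in\mathcal K$ and $S\ge T_0$. The matrices $b\in\GL_d(\RR)$ with $|b|\le r$ for which $g'_Sbx$ is proportional to a lattice $\sigma\ZZ^d$ with $|\sigma|\le r$ form a set of Lebesgue measure at least $c$.
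\end{lem}
\begin{proof}
Let $\mathcal U=\{b\in\SL_d(\RR):|b|<r/3\}$, and cover $\mathcal K$ by finitely many sets $\mathcal Ux_j$. By mixing, the measures $\mu(\mathcal Ux_j\cap g'_{-S}\,\mathcal U\ZZ^d)$ have a positive lower bound for large $S$. If $x\in\mathcal Ux_j$, then $\mathcal Ux_j\subseteq\mathcal U^2x$. So the Haar measure of $\{b\in\mathcal U^2:g'_Sbx\in\mathcal U\ZZ^d\}$ is bounded below as well. Now multiply these $b$ by scalars close to $1$.
\end{proof}

\subsection{The Step Lemma}
\begin{de}[Kept and renewed indices]
A block $(l_0,l_1)$ of $E_\bullet$ is \emph{scalar} if all elements of $E_{l_1}\setminus E_{l_0}$ are equal. An index $l$ is \emph{renewed} if it lies strictly inside a non-scalar block, and \emph{kept} otherwise. For kept $l$, the multiset $\omega_{\le l}$ is the same for all words $\omega$ that refine $E_\bullet$. For $l$ strictly inside a block $(l_0,l_1)$ and any sequence $a$, put
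\[
\dev_l(a)=a_l-\frac{l_1-l}{l_1-l_0}\,a_{l_0}-\frac{l-l_0}{l_1-l_0}\,a_{l_1}.\qedhere
\]
\end{de}

For a full rational flag we write $\hgt(y,V_\bullet)$ for the sequence of heights. The order of the quantifiers in the next lemma matters: $C_1$ does not depend on $A$, and $c$ does not depend on $S$.

\begin{lem}\label{lem:step}
For every $r\in(0,1]$ there are $\kappa\in(0,r]$ and $C_1>0$ such that for every $A>0$ there are $c\in(0,1]$ and $T_0>0$ with the following property.

Let $S\ge T_0$. Let $\hat\omega$ and $\omega^+$ refine $E_\bullet$, and let $\omega\eteq\hat\omega$. Let $y\in X_n$ have a full rational flag $V_\bullet$ with $\theta_\omega(V_\bullet)\le\kappa$ and $|\dev_l\hgt(y,V_\bullet)|\le A$ for all $l$ that are not ranks of $E_\bullet$. Then there is a finite set $\cA\subset H$ with $\#\cA\ge ce^{S\delta(E_\bullet)}$ such that
\[
|u|\le r\quad(u\in\cA),\qquad|g_Su'u^{-1}g_{-S}|>3\quad(u\ne u'\in\cA),
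\]
and for each $u\in\cA$ the lattice $y^+=g_Suy$ has a full rational flag $V^+_\bullet$ with $\theta_{\omega^+}(V^+_\bullet)\le\kappa$ and:
\begin{enumerate}
\item if $l$ is kept, then $V^+_l=g_SuV_l$ and $|\hgt(y^+,V^+_l)-\hgt(y,V_l)-S\eta_{\omega^+_{\le l}}|\le C_1$;
\item if $l$ is renewed, then $|\dev_l\hgt(y^+,V^+_\bullet)|\le C_1$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Constants.}
By block Gaussian elimination, there is $r_1\in(0,1]$ such that every matrix $b$ with $|b|\le2r_1$ factors as $v'zu$, with $v'\in H^-$, $z\in H^0$, $u\in H$ and $|v'|,|z|,|u|\le r$. Take $\kappa\le r$ and $\Sigma$ from Lemma \ref{lem:turn} applied to $r_1$. The group $H^0$ preserves the invariant flags of each type. So by compactness we can choose $r_2\in(0,1]$ such that
\begin{gather}
|v^{-1}bv|\le r_1\qquad(v\in\Sigma,\ |b|\le r_2),\label{eq:r2a}\\
\theta_{\omega^+}(z^{-1}bW_\bullet)\le\kappa\qquad(z\in H^0,\ |z|\le1,\ |b|\le2r_2,\ \theta_{\omega^+}(W_\bullet)=0),\label{eq:r2b}
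\end{gather}
the latter for every word $\omega^+$. All these choices depend only on $r$.

\textbf{Making the flag invariant.}
Choose $v\in\Sigma$ and $|s|<r_1$ such that $V'_\bullet=vsV_\bullet$ is invariant of type $\hat\omega$, and put $x=vsy$. Choose an orthonormal basis of eigenvectors $e_1,\dots,e_n$ with weights $\omega^+_1,\dots,\omega^+_n$ such that $V'_l=\spa(e_1,\dots,e_l)$ for the ranks $l$ of $E_\bullet$. We write matrices in this basis. Let $\mathfrak q$ be the vector space of matrices that preserve these $V'_l$, that is, of block upper triangular matrices.

A block $(l_0,l_1)$ of size $d=l_1-l_0$ gives a quotient lattice $(x\cap V'_{l_1})/(x\cap V'_{l_0})$ in $\RR^d$. After rescaling to covolume one, it has a full rational flag whose heights are the numbers $\dev_l\hgt(x,V'_\bullet)$, and these are at most $A+O_r(1)$ in absolute value. Up to a rotation, it therefore has a triangular basis with diagonal entries bounded above and below, and the other entries can be reduced modulo these. So it lies in a compact subset of $X_d$ that depends only on $A$ and $r$.

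\textbf{Mixing in the blocks.}
A matrix in $\mathfrak q$ acts on each quotient through the corresponding diagonal block. On a non-scalar block, $g_t$ acts as a scalar times a nontrivial diagonal flow, taken from a finite list. Apply Lemma \ref{lem:mix} in each non-scalar block with a radius that is small in terms of $r_2$, and let all other entries range close to those of $\Id$. For $S\ge T_0(A,r)$ this gives a set $\mathcal G\subset\mathfrak q$ of Lebesgue measure $\gg_{A,r}1$ with the following property. Each $b\in\mathcal G$ has $|b|\le r_2$, and there is a block diagonal matrix $\sigma$ with $|\sigma|\le r_2$, equal to the identity on the scalar blocks, such that in each non-scalar block the quotient lattice of
\[
x'=g_Sbx
\]
is proportional to the image of $\ZZ^d$ under that block of $\sigma$.

Define a full flag, rational for $x'$, by
\[
V''_l=g_SbV'_l\quad(l\text{ kept}),\qquad V''_l=\sigma\spa(e_1,\dots,e_l)\quad(l\text{ renewed}).
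\]
For kept $l$, the space $bV'_l$ either equals $V'_l$ with $l$ a rank, or lies between the two ends of a scalar block. In both cases it is invariant of type $\omega^+_{\le l}$ and is preserved by $\sigma$. Hence $V''_\bullet=\sigma W_\bullet$ with $W_\bullet$ invariant of type $\omega^+$, and
\begin{equation}\label{eq:model}
\begin{aligned}
\hgt(x',V''_l)&=\hgt(y,V_l)+S\eta_{\omega^+_{\le l}}+O_r(1)&&(l\text{ kept}),\\
\dev_l\hgt(x',V''_\bullet)&=O(1)&&(l\text{ renewed}).
\end{aligned}
\end{equation}

\textbf{Returning to $H$.}
By \eqref{eq:r2a} we can factor $(v^{-1}bv)s=v'zu$. Then $bvs=vv'zu$, so
\begin{equation}\label{eq:shadow}
g_Su=p\,g_S\,bvs,\qquad p=z^{-1}\,g_S(vv')^{-1}g_{-S}.
\end{equation}
The element $vv'$ lies in a compact subset of $H^-$ that depends only on $r$. After enlarging $T_0$ we have $|g_S(vv')^{-1}g_{-S}|\le r_2$, and so $|p|\le2$. Now $y^+=g_Suy=px'$, and we put $V^+_\bullet=pV''_\bullet$. Then \eqref{eq:r2b} gives $\theta_{\omega^+}(V^+_\bullet)\le\kappa$. Properties (1) and (2) follow from \eqref{eq:model} and \eqref{eq:shadow}, with $C_1=O_r(1)$.

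\textbf{Counting.}
Among the elements $u$ obtained from $b\in\mathcal G$, let $\cA=\{u_i\}$ be a maximal family with the required separation. Let $b_i$ and $p_i$ correspond to $u_i$. For every $b\in\mathcal G$ there is an $i$ with $|g_Suu_i^{-1}g_{-S}|\le3$. By \eqref{eq:shadow},
\[
|g_Sbb_i^{-1}g_{-S}|=|p^{-1}(g_Suu_i^{-1}g_{-S})p_i|\le7 .
\]
So $bb_i^{-1}$ is an element of $\mathfrak q$ whose entry $(j,k)$ is $O(e^{-S(\omega^+_j-\omega^+_k)^+})$. Such elements form a set of measure $O(e^{-S\delta(E_\bullet)})$, and right multiplication by $b_i$ changes the measure on $\mathfrak q$ by a bounded factor. Comparing with the measure of $\mathcal G$ gives $\#\cA\gg_{A,r}e^{S\delta(E_\bullet)}$.
\end{proof}

\section{Constructing Trajectories}\label{sec:lower}
\begin{prop}\label{prop:lower}
For every $\Lambda\in X_n$ there are $c,T_0>0$ such that the following holds. If $T\ge T_0$ and $f$ is $T$-sparse, then the set of $h\in H$ for which $h\Lambda$ matches $f$ is nonempty and has dimension at least $\Delta_0(f)-T^{-1}\log(1/c)$.
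\end{prop}
The proof occupies this section.

\subsection{The Constants}
Choose $\kappa_1\le1$ such that $\{\theta_E\le\kappa_1\}\subseteq U_\varepsilon(\Gr_E)$ for all $E$. Choose $r\le\min(\kappa_1,1/10)$ satisfying \eqref{eq:perturb} for $\kappa_1$. Let $\kappa$ and $C_1$ be given by Lemma \ref{lem:step} for this $r$. Rational flags are dense, so for each word $\omega$ we can fix a full flag that is rational for $\Lambda$ and has $\theta_\omega\le\kappa$. Let $A_0$ bound the absolute values of the heights in these finitely many flags. Put
\[
C_0=2^n(C_1+n+1)+A_0,\qquad A=2C_0 .
\]
Let $c$ and $T_0$ be given by Lemma \ref{lem:step} for the bound $An^2$. Enlarge $T_0$ so that $e^{-\alpha T_0}\le1/4$. None of these constants depends on $f$ or $T$.

\subsection{The Tree}
Choose times $0=t_0<t_1<\cdots$ that include all vertices of $f$, with $S_m:=t_{m+1}-t_m\in[T,2T]$. Let $E^m_\bullet$ be the value of $f_E$ on $(t_m,t_{m+1})$. By Observation \ref{obs:words} there are words with
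\[
\omega^m\eteq\hat\omega^m,\qquad\hat\omega^m\text{ and }\omega^{m+1}\text{ both refine }E^m_\bullet\qquad(m\ge0).
\]
At $t_0$, and at times that are not vertices, we take $\omega^m=\hat\omega^m$. ``Kept'' and ``renewed'' in step $m$ refer to $E^m_\bullet$. On $[t_m,t_{m+1}]$ the sequence $f_H(t)$ is affine on each block of $E^m_\bullet$, so $\dev_lf_H(t)=0$. It follows that on this interval
\begin{equation}\label{eq:slope}
f_{H,l}\text{ has slope }\eta_{\omega^{m+1}_{\le l}}\text{ for every $l$ kept in step $m$,}
\end{equation}
including those $l$ that lie inside scalar blocks.

A \emph{node} of generation $m$ carries an element $h_m\in H$ and a full rational flag $V^m_\bullet$ of $y_m=g_{t_m}h_m\Lambda$ with $\theta_{\omega^m}(V^m_\bullet)\le\kappa$. Its \emph{errors} are
\[
\pi^m_l=\hgt(y_m,V^m_l)-f_{H,l}(t_m).
\]
The root has $h_0=\Id$ and the flag fixed above for $\omega^0$. If a node satisfies
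\begin{equation}\label{eq:error}
|\pi^m_l|\le A\,l(n-l)\qquad(0\le l\le n),
\end{equation}
then Lemma \ref{lem:step} applies to it with $S_m$, $E^m_\bullet$ and the words $\omega^m,\hat\omega^m,\omega^{m+1}$. Each $u_m\in\cA$ gives a child, with $h_{m+1}=g_{-t_m}u_mg_{t_m}h_m$ and the flag $V^+_\bullet$.

Along a branch, put $u_{i,j}=g_{t_i}h_jh_i^{-1}g_{-t_i}$ for $i\le j$. This is the product of the elements $g_{t_i-t_k}u_kg_{t_k-t_i}$ with $i\le k<j$. By \eqref{eq:contract},
\begin{equation}\label{eq:tail}
|u_{i,j}|\le r\bigl(1+\tfrac12+\tfrac14+\cdots\bigr)=2r .
\end{equation}

\subsection{The Errors Stay Bounded}
\begin{claim}\label{claim:drift}
If $l$ is kept in steps $k,\dots,m-1$ of a branch, then $|\pi^m_l-\pi^k_l|\le C_0$.
\end{claim}
\begin{proof}
For these steps $\omega^i_{\le l}\eteq\hat\omega^i_{\le l}=\omega^{i+1}_{\le l}$. So the multiset $\omega^i_{\le l}$ changes fewer than $2^n$ times. By \eqref{eq:slope} and Lemma \ref{lem:step}(1), a step in which it changes alters the error by at most $C_1$.

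Now suppose that $\omega^i_{\le l}=\dots=\omega^j_{\le l}=E$. Then $V^j_l=g_{t_j-t_i}u_{i,j}V^i_l$. By \eqref{eq:tail} and \eqref{eq:perturb}, both $u_{i,j}V^i_l$ and $V^j_l$ have $\theta_E\le1$. By Lemma \ref{lem:theta}(1), the height changes between $t_i$ and $t_j$ by $(t_j-t_i)\eta_E$, up to an error of at most $2nr+\log2\le n+1$. By \eqref{eq:slope}, $f_{H,l}$ changes by exactly $(t_j-t_i)\eta_E$. So each of the at most $2^n$ maximal stretches of this kind alters the error by at most $n+1$, however long it is.
\end{proof}

\begin{claim}
Every node satisfies \eqref{eq:error}, so the construction never stops.
\end{claim}
\begin{proof}
We use induction on $m$. The errors vanish for $l=0,n$, and $|\pi^0_l|\le A_0\le C_0$ because $f_H(0)=0$. Suppose that $l$ is renewed in step $k-1$ inside the block $(l_0,l_1)$, and that \eqref{eq:error} holds for $\pi^k_{l_0}$ and $\pi^k_{l_1}$. By Lemma \ref{lem:step}(2), $|\dev_l\pi^k|\le C_1$. Linear interpolation of $x(n-x)$ between $l_0$ and $l_1$ has the value $l(n-l)-(l-l_0)(l_1-l)$ at $l$. Hence
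\begin{equation}\label{eq:gain}
|\pi^k_l|\le A\,l(n-l)-A+C_1\le A\,l(n-l)-C_0 .
\end{equation}

Let $0<l<n$ be kept in step $m-1$, and let $k$ be minimal such that $l$ is kept in steps $k,\dots,m-1$. If $k=0$, Claim \ref{claim:drift} gives $|\pi^m_l|\le2C_0=A$. If $k>0$, then \eqref{eq:gain} holds by the induction hypothesis, and Claim \ref{claim:drift} gives \eqref{eq:error}. Finally, if $l$ is renewed in step $m-1$, then the ends of its block are kept, and \eqref{eq:gain} applies with $k=m$.
\end{proof}

\subsection{The Limit Points Match the Template}
Along an infinite branch, $h_m$ converges to some $h\in H$, by \eqref{eq:tail} and \eqref{eq:contract}. The element $u_{m,\infty}=g_{t_m}hh_m^{-1}g_{-t_m}$ satisfies $|u_{m,\infty}|\le2r$. For $t\in[t_m,t_{m+1}]$, the lattice $g_th\Lambda$ has the full rational flag $g_{t-t_m}u_{m,\infty}V^m_\bullet$. By \eqref{eq:error}, its heights are within $K=O(A+T)$ of $f_H(t)$. Take $C>\max(12nK,4T)$. Lemma \ref{lem:HN}(2) gives $|a_l(g_th\Lambda)-f_{H,l}(t)|<C$.

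Let $[t',t'']$ be a $(C,l,E)$-interval of $f$, and let $t\in[t'+C,t''-C]\cap[t_m,t_{m+1}]$. Lemma \ref{lem:HN}(2) also gives
\[
V_l(g_th\Lambda)=g_{t-t_m}W,\qquad W=u_{m,\infty}V^m_l .
\]
Since $C>4T$, we have $[t_{m-1},t_{m+1}]\subseteq[t',t'']$. So $l$ is kept in step $m$, and $\omega^m_{\le l}=\omega^{m+1}_{\le l}=E$. By \eqref{eq:perturb}, both $W$ and $g_{S_m}W=u_{m+1,\infty}V^{m+1}_l$ have $\theta_E\le\kappa_1$. By Lemma \ref{lem:theta}(1), so does $g_{t-t_m}W$, which therefore lies in $U_\varepsilon(\Gr_E)$. Thus $h\Lambda$ $C$-matches $f$.

\subsection{The Dimension of the Limit Set}
Choose a branch at random, taking a uniformly distributed child at each node, and let $\mathbb P$ be the law of its limit. If two branches part in step $k$, by the choices $u_k\ne u'_k$, then their limits satisfy
\[
|g_{t_{k+1}}h'h^{-1}g_{-t_{k+1}}|\ge|g_{S_k}u'_ku_k^{-1}g_{-S_k}|-4r>2 .
\]
So they do not lie in a common Bowen ball $B_th_*$ with $t\ge t_{k+1}$. For $t_m\le t<t_{m+1}$, all branches with limit in $B_th_*$ therefore pass through one node of generation $m$. Hence
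\[
\mathbb P(B_th_*)\le\prod_{k<m}\bigl(ce^{S_k\delta(E^k_\bullet)}\bigr)^{-1}\le c^{-t/T}\exp\Bigl(2TD-\int_0^t\delta(f_E(s))\,ds\Bigr).
\]
If $0<\gamma<\Delta_0(f)-T^{-1}\log(1/c)$, this is at most $e^{-\gamma t}$ for all large $t$, uniformly in $h_*$. So every cover of the limit set by small Bowen balls of radii $r_i$ has $\sum r_i^\gamma\ge1$. This proves Proposition \ref{prop:lower}.\qed

\section{Covering Trajectories}\label{sec:upper}
\begin{prop}\label{prop:upper}
Let $\cF$ be a nonempty set of templates closed under equivalence, and let $\gamma=\sup_{f\in\cF}\Delta_0(f)$. Then $\dimH(Y_{\Lambda,\cF};d_\varphi)\le\gamma$.
\end{prop}
\begin{proof}
By countable stability, it suffices to bound the dimension of the set $Y$ of those $h$ in a fixed ball $B_0h_*$ for which $h\Lambda$ $C$-matches some $f\in\cF$, with $C$ fixed. Take $\kappa$ and $C_2$ from Lemma \ref{lem:cover} and $s_0$ from Lemma \ref{lem:theta}(2). Let $T\ge4C+s_0+7n$.

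Say that $h$ \emph{follows} a direction filtration $E_\bullet$ \emph{in step $m$} if for each of its ranks $l\ne0,n$ the lattice $y=g_{mT}h\Lambda$ satisfies
\[
\partial^2a_l(y)\ge T,\qquad\theta_{E_l}(V_l(y))\le\kappa,\qquad\theta_{E_l}(g_TV_l(y))\le\kappa .
\]
Every $h$ follows the trivial filtration, whose ranks are $0$ and $n$.

\textbf{Each point has an itinerary.}
Let $h\in Y$, and let $h\Lambda$ $C$-match $f\in\cF$. Apply Lemma \ref{lem:sparse} with $2T$ in place of $T$ to get $f'\in\cF$ and $Z$. We claim that if $t\in[mT,(m+1)T]\setminus Z$, then $h$ follows $f'_E(t)$ in step $m$.

Indeed, let $t\in U_l(f')$ and $E=f'_{E,l}(t)$. Then $[(m-1)T,(m+2)T]$ is a $(2T,l,E)$-interval of $f$. So for $s\in[mT-s_0,(m+1)T+s_0]$ we have $\partial^2a_l(g_sh\Lambda)\ge2T-4C\ge T$ and $V_l(g_sh\Lambda)\in U_\varepsilon(\Gr_E)$. By Lemma \ref{lem:HN}(1), the space $g_{-s}V_l(g_sh\Lambda)$ is locally constant on this interval, hence constant. Lemma \ref{lem:theta}(2) now gives the claim.

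Let $E^m_\bullet$ minimize $\delta$ among the values of $f'_E$ on $[mT,(m+1)T]\setminus Z$, and let it be trivial if this set is empty. Then $h$ follows $E^m_\bullet$ in step $m$, and
\[
T\delta(E^m_\bullet)\le\int_{mT}^{(m+1)T}\bigl(\delta(f'_E(t))+D\,\mathbf 1_Z(t)\bigr)\,dt .
\]
We have $\Delta_0(f')\le\gamma$, and $Z$ has upper density at most $1/(2T)$. Therefore
\begin{equation}\label{eq:cheap}
\sum_{k<m}\delta(E^k_\bullet)\le m(\gamma+D/T)\qquad\text{for infinitely many }m .
\end{equation}

\textbf{Each itinerary is covered by few balls.}
Consider the points $h$ of a ball $B_{kT}h'$ that follow a given $E_\bullet$ in step $k$. Put $y'=g_{kT}h'\Lambda$ and $u=g_{kT}hh'^{-1}g_{-kT}\in B_0$, so that $g_{kT}h\Lambda=uy'$. Since $T>6n$, Lemma \ref{lem:HN}(1) gives $V_l(uy')=uV_l(y')$ for the ranks of $E_\bullet$. The flag $(V_l(y'))$ does not depend on $h$. By Lemma \ref{lem:cover}, these points are covered by at most $C_2e^{T\delta(E_\bullet)}$ balls of the form $B_{(k+1)T}h''$. By induction, the points of $B_0h_*$ that follow $E^0_\bullet,\dots,E^{m-1}_\bullet$ in the first $m$ steps are covered by at most
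\[
C_2^m\exp\Bigl(T\sum_{k<m}\delta(E^k_\bullet)\Bigr)
\]
Bowen balls of radius $e^{-mT}$.

\textbf{Summation.}
Let $Q$ be the number of direction filtrations. The points that have an itinerary of length $m$ satisfying the inequality in \eqref{eq:cheap} are covered by at most $(QC_2e^D)^me^{mT\gamma}$ balls of radius $e^{-mT}$. Every point of $Y$ lies in infinitely many of these covers. Summing over all large $m$ gives
\[
\dimH(Y;d_\varphi)\le\gamma+T^{-1}\log(QC_2e^D).
\]
Now let $T\to\infty$.
\end{proof}

\section{Computation of the Dimension --- Proof of Theorem \ref{thm:main}}\label{sec:end}
Since $\cF$ is closed under equivalence, $\sup_{\cF}\Delta=\sup_{\cF}\Delta_0$. Proposition \ref{prop:upper} shows that the dimension is at most this number.

Conversely, let $f\in\cF$, take $c$ and $T_0$ from Proposition \ref{prop:lower}, and let $T\ge\max(T_0,1)$. Lemma \ref{lem:sparse} gives a $T$-sparse $f'\in\cF$ with $\Delta_0(f')\ge\Delta_0(f)-D/T$. By Proposition \ref{prop:lower}, the set $Y_{\Lambda,\cF}$ is nonempty and
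\[
\dimH(Y_{\Lambda,\cF};d_\varphi)\ge\Delta_0(f)-\frac{D+\log(1/c)}{T}.
\]
Let $T\to\infty$ and take the supremum over $f\in\cF$.\qed

\end{document}
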